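\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\op{\mathrm{op}}
\def\tr{\operatorname{tr}}

\title{Combining the theorems of Tur\'an and Fisher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s\ge2$ be fixed and let $\lambda\ge1$. Consider $n$ subsets of an $m$-element set, each of size greater than $\lambda$, such that any two share at most $\lambda$ elements and among any $s$ of them some two share exactly $\lambda$ elements. We prove that $n\le(s-1)m$ once $n$ exceeds a fixed power of $2\lambda$. This is best possible up to an additive constant depending on $s$ and $\lambda$. The case $s=2$ is Fisher's inequality, and the case $\lambda=1$ is a theorem of Seymour. For $\lambda=2$ the inequality can fail when $n$ is small. With no restriction on $\lambda$ we prove $n=O_s(m^{3/2}\log m)$, where the exponent does not depend on $s$.
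\end{abstract}

\section{Introduction}
Suppose that any two of $n$ points lie together in exactly $\lambda\ge1$ blocks, and that every point lies in more than $\lambda$ blocks. Fisher's inequality~\cite{Fisher}, as extended by Bose~\cite{Bose} and Majumdar~\cite{Maj}, says that there are then at least $n$ blocks. The case $\lambda=1$ is the theorem of de Bruijn and Erd\H os~\cite{dBE}.

For $\lambda=1$, much is known about what happens when some pairs of points lie in no block. Seymour~\cite{Sey} proved that if any two points lie in at most one of the $m$ blocks, and every point lies in at least two, then there are $n/m$ points no two of which are in a common block. This was strengthened by the fractional version of the Erd\H os--Faber--Lov\'asz conjecture due to Kahn and Seymour~\cite{KS}, and for large $m$ by the proof of the conjecture itself~\cite{KKKMO}. Chakravarty and Mubayi~\cite{CM} studied the Tur\'an-type condition that every $s$-set contains two points of a common block. For blocks of size at most $(n-1)/(s-1)$ and $n$ large, they proved the sharp bound $m\ge(n-1)/(s-1)+s-1$. For general $\lambda$, Vu~\cite{Vu} and Das, Sudakov and Vieira~\cite{DSV} extended Fisher's inequality to the case where each point is in a bounded number of exceptional pairs.

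In this paper we impose the Tur\'an-type condition for every $\lambda$.

\begin{definition}
An $(s,\lambda)$-cover of a set $X$ is a list of subsets of $X$, called blocks, such that every point lies in more than $\lambda$ blocks, any two points lie together in at most $\lambda$ blocks, and every $s$-set contains two points that lie together in exactly $\lambda$ blocks.
\end{definition}

Join two points if they lie together in fewer than $\lambda$ blocks. The last condition says that this graph is $K_s$-free, so a constant fraction of all pairs may be exceptional. If there are $m$ blocks, then by Fisher's inequality every independent set has size at most $m$, and Ramsey's theorem gives $n=O(m^{s-1})$. We are not aware of an earlier linear bound for $\lambda\ge2$, even when $s=3$.

If the graph is $(s-1)$-partite, as in Tur\'an's theorem, then $n\le(s-1)m$. This is nearly attained by placing the points in a grid with $s-1$ columns and taking as blocks the rows, the columns and $\lambda-1$ copies of $X$. Our main result is that, for $n$ large, no other $K_s$-free graph does better.

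\begin{theorem}\label{main}
For every $s\ge2$ there is a constant $C$ such that the following holds. If $\lambda\ge1$ and $n\ge(2\lambda)^C$, then every $(s,\lambda)$-cover of an $n$-set has at least $n/(s-1)$ blocks. Conversely, for all $n$ and $\lambda$ there is an $(s,\lambda)$-cover with at most $\lceil n/(s-1)\rceil+s+\lambda-2$ blocks.
\end{theorem}

Seymour's theorem gives the lower bound for all $n$ when $\lambda=1$, but already for $\lambda=2$ some assumption on $n$ is needed. The $77$ blocks of the Steiner system $S(3,6,22)$ pairwise meet in $0$ or $2$ points, and no three are pairwise disjoint~\cite{CvL}. Its dual is therefore a $(3,2)$-cover of $77$ points with only $22$ blocks.

Our second result holds for all values of the parameters.

\begin{theorem}\label{all}
If an $n$-set has an $(s,\lambda)$-cover with $m$ blocks, then
$$n\le100^{s+1}\,m^{3/2}\log_2(2m).$$
\end{theorem}

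The exponent is independent of $s$. This would be false if pairs could lie in more than $\lambda$ blocks, by the nearly orthogonal $\pm1$ vectors of Alon and Szegedy~\cite{AS}. The proof of Theorem~\ref{all} also gives a geometric statement, which bounds the Petty numbers for packings~\cite{BNV} of Euclidean space. For $s=3$ the better bound $O(m^{4/3})$ follows from~\cite{KMS}.

\begin{corollary}\label{balls}
Among more than $100^{s+1}m^{3/2}$ congruent balls in $\mathbb R^m$ with disjoint interiors, there are $s$ balls no two of which touch.
\end{corollary}

We do not determine the additive term in Theorem~\ref{main}, which~\cite{CM} does for $\lambda=1$. We also leave open whether $n=O_s(m)$ uniformly in $\lambda$. This may be hard even for $s=3$. Cameron's theorem on extensions of symmetric designs~\cite{Cam,CvL} leaves a family of parameter sets, starting with $S(3,6,22)$, whose duals would be $(3,\lambda)$-covers with $m\sim\lambda^3$ and $n\sim\lambda^4$. As far as we know, it is undecided whether infinitely many of these designs exist.

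\section{Proof of Theorem~\ref{main}}
The proof follows the plan of Simonovits' stability method~\cite{Sim}. We first show that a counterexample splits into $s-1$ classes, each containing few exceptional pairs. Each class resembles either a sunflower or a symmetric design. A class of the second kind is close to an orthonormal basis, and we show that every exceptional pair inside one class makes some other class further from being a basis. This yields an inequality that improves itself and leaves no room for an extra point.

\subsection{Notation and Lemmas}
Put $k=s-1$. Number the blocks $1,\ldots,m$ and replace each point by the set of blocks containing it. This gives a family $\cA$ of $n$ subsets of $[m]$, which we identify with their characteristic vectors. Put $d_A=|A|-\lambda\ge1$. Put $e(A,B)=\lambda-|A\cap B|\in[0,\lambda]$ for $A\ne B$, and $e(A,A)=0$. Then
\begin{equation}\label{ip}
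\langle A,B\rangle=\lambda-e(A,B)+d_A1_{A=B}.
\end{equation}
Two sets are \emph{adjacent} if $e(A,B)>0$. The resulting graph on $\cA$ has no $K_{k+1}$.

For $\cU,\cW\subset\cA$, let $\mu(\cU)\in\mathbb R^m$ be the average of the members of $\cU$, and let $e(\cU,\cW)$ be the average of $e$ over $\cU\times\cW$. To $\cU$ we attach the matrix $N$ whose rows are its members, the diagonal matrix $D$ with entries $d_A$, the matrix $E$ with entries $e(A,B)$, and $F=D^{-1/2}ED^{-1/2}$. Thus $NN^T=\lambda J+D-E$, where $J$ is the all-ones matrix. We write $\|M\|_r$ for the $\ell_r$-norm of the list of entries of a matrix $M$, and $\|M\|_{\op}$ for its operator norm.

The first lemma collects standard estimates. Part 1 is essentially Corr\'adi's lemma~\cite{Cor}, part 2 is folklore, and part 3 is a version of the usual proof of Fisher's inequality.

\begin{lemma}\label{basic}
Let $\cU\subset\cA$ be nonempty and let $p=\mu(\cU)$.
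\begin{enumerate}
\item The average size of a member of $\cU$ is at most $m/|\cU|+\sqrt{\lambda m}$.
\item For $0<\varepsilon<1$ there is $\cW\subset\cU$ with $|\cW|\ge\varepsilon^{s-2}|\cU|$ such that every member of $\cW$ has at most $\varepsilon|\cW|$ neighbors in $\cW$.
\item $|\cU|\le m+\|F\|_2^2$.
\item $|\cU|^2\sum_xp_x^2(1-p_x)^2\le\|D\|_2^2+\|E\|_2^2$. If $\cU$ is independent, then also $|\cU|\,p_x(1-p_x)\le\max_{A\in\cU}d_A$ for every $x\in[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $a$ is the average size, then $a^2/m\le\|p\|^2\le\lambda+a/|\cU|$, and the bound follows.

2. Start with $\cW=\cU$. While some member has more than $\varepsilon|\cW|$ neighbors in $\cW$, replace $\cW$ by the set of these neighbors. After $j$ steps $\cW$ is $K_{s-j}$-free, so there are at most $s-2$ steps.

3. The matrix $D^{-1/2}NN^TD^{-1/2}$ has rank at most $m$, and it is the sum of $I-F$ and a positive semidefinite matrix. It is therefore positive definite on the span of the eigenvectors of $F$ with eigenvalue less than $1$. At most $\|F\|_2^2$ eigenvalues of $F$ are at least $1$.

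4. Let $P=I-J/|\cU|$. The matrix $N^TPN$ has diagonal entries $|\cU|\,p_x(1-p_x)$, and it has the same nonzero eigenvalues as $PNN^TP=P(D-E)P$. Comparing Frobenius norms gives the first statement, and comparing operator norms when $E=0$ gives the second.
\end{proof}

The case $s=2$ of the lower bound is part 3, so let $s\ge3$ and suppose that no constant $C$ works. Then for each integer $t$ there is a counterexample with $n\ge(2\lambda)^t$. After enlarging the ground set $[m]$ we may assume
$$km<n\le km+k.$$
Along this sequence $m\to\infty$ and $\lambda=m^{o(1)}$.

From now on every object depends on $t$. To avoid passing to subsequences repeatedly, fix a nonprincipal ultrafilter on the values of $t$, and understand each statement to hold for a set of $t$ in this ultrafilter. For $y>0$ we write
\begin{align*}
x\ll y&\quad\text{if $|x|\le m^{-c}y$ for some constant $c>0$},\\
x\lesssim y&\quad\text{if $|x|\le m^{c}y$ for every constant $c>0$}.
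\end{align*}
For positive $x$ and $y$, exactly one of $x\ll y$ and $y\lesssim x$ holds. Also $\lambda\lesssim1$, and a factor $\lesssim1$ does not affect either relation. For numbers or vectors, $x\approx y$ means $\|x-y\|\ll1$. An estimate that holds for every choice of some sets automatically holds uniformly, since we may make the worst choice for each $t$.

By Lemma~\ref{basic}.1, every family of at least $\sqrt m$ members has average size at most $2\sqrt{\lambda m}$. In particular,
\begin{equation}\label{big}
\text{fewer than $\sqrt m$ members of $\cA$ have size greater than $2\sqrt{\lambda m}$.}
\end{equation}
The same lemma shows that at most three members have size at least $m/3$. Averaging (\ref{ip}), we get $\langle\mu(\cU),\mu(\cW)\rangle\approx\lambda-e(\cU,\cW)$ whenever $|\cU|,|\cW|\gg\sqrt m$.

Call $\cU$ \emph{sparse} if $|\cU|\gg\sqrt m$ and $e(\cU,\cU)\ll1$. For sparse $\cU$ and $\cW$ we then have
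\begin{equation}\label{metric}
\|\mu(\cU)\|^2\approx\lambda\qquad\hbox{and}\qquad e(\cU,\cW)\approx\tfrac12\|\mu(\cU)-\mu(\cW)\|^2.
\end{equation}
A \emph{portion} of $\cU$ is a subfamily $\cW$ with $|\cW|\gtrsim|\cU|$. If $\cU$ is sparse and $\cW$ is a portion of it, then $e(\cW,\cW)\ll1$ and $e(\cU,\cW)\ll1$, because $e$ is nonnegative. Hence
\begin{equation}\label{portion}
\text{a portion $\cW$ of a sparse family $\cU$ is sparse, and $\mu(\cW)\approx\mu(\cU)$.}
\end{equation}
Call sparse families $\cU_1,\ldots,\cU_r$ \emph{separated} if $\|\mu(\cU_i)-\mu(\cU_j)\|\gtrsim1$ for all $i\ne j$. By (\ref{portion}), portions of separated families are separated.

\begin{lemma}\label{embed}
Let $r\le k+1$ and let $\cU_1,\ldots,\cU_r$ be separated sparse families.
\begin{enumerate}
\item There is $\theta\gtrsim1$ such that for $i\ne j$, the number of members of $\cU_i$ with fewer than $\theta|\cU_j|$ neighbors in $\cU_j$ is $\ll|\cU_i|$.
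\item There are pairwise adjacent $A_1\in\cU_1,\ldots,A_{r-1}\in\cU_{r-1}$ whose common neighbors in $\cU_r$ form a portion of $\cU_r$. In particular, $\cU_1\cup\cdots\cup\cU_r$ contains $K_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\theta=\min_{i\ne j}\|\mu(\cU_i)-\mu(\cU_j)\|^2/4\lambda$. Suppose that the members in question form a portion $\cW$ of $\cU_i$. By (\ref{metric}) and (\ref{portion}),
$$\lambda\theta\ge e(\cW,\cU_j)\approx\tfrac12\|\mu(\cU_i)-\mu(\cU_j)\|^2\ge2\lambda\theta,$$
which is impossible since $\lambda\theta\gtrsim1$.

2. This is trivial for $r=1$. Otherwise, by part 1 some $A_1\in\cU_1$ is adjacent to a portion of each of $\cU_2,\ldots,\cU_r$. Apply induction to these portions.
\end{proof}

The next lemma is a robust form of Fisher's inequality.

\begin{lemma}\label{robust}
Every sparse family has at most $(1+1/10k)m$ members.
\end{lemma}

\begin{proof}
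Suppose that $\cU$ is sparse and larger than this. Choose $\varepsilon=m^{-c}$, with $c>0$ constant, such that $e(\cU,\cU)\le\varepsilon$. The sum of $e(A,B)^2$ over $\cU\times\cU$ is at most $\lambda\varepsilon n^2$. Let $\tau=\varepsilon^{1/4}\sqrt m$. For the subfamily of members with $d_A\ge\tau$ we have $\|F\|_2^2\le\lambda\varepsilon n^2/\tau^2\ll m$. By Lemma~\ref{basic}.3, the remaining members form a family $\cW$ with $|\cW|\ge m/20k$.

Let $p=\mu(\cW)$. By Lemma~\ref{basic}.4,
$$\sum_xp_x^2(1-p_x)^2\le\frac{n\tau^2+\lambda\varepsilon n^2}{|\cW|^2}\ll1.$$
Since $\min(p_x,1-p_x)\le2p_x(1-p_x)$, there is $T\subset[m]$ with $p\approx T$. Then $\mu(\cU)\approx T$ by (\ref{portion}), and $|T|=\lambda$ by (\ref{metric}). As $\lambda\lesssim1$, all but $\ll m$ members of $\cU$ contain $T$. But the members containing $T$ are nonempty and pairwise disjoint outside $T$, so there are at most $m$ of them. This is a contradiction.
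\end{proof}

{\bf Proof of Lower Bound for Theorem~\ref{main}.}

We begin with the approximate structure of $\cA$.

\begin{claim}\label{clusters}
There are disjoint, separated, sparse families $\cC_1,\ldots,\cC_k$, each with at least $0.8m$ members, that contain all but $\ll m$ members of $\cA$.
\end{claim}

\begin{proof}
Let $\varepsilon=m^{-1/4k}$. Use Lemma~\ref{basic}.2 to remove subfamilies from $\cA$ one at a time, until fewer than $\varepsilon n$ members remain. Call these subfamilies parts. Each part $\cU$ has $|\cU|\ge\varepsilon^kn\ge m^{3/4}$ and $e(\cU,\cU)\le\varepsilon\lambda$, so it is sparse. Define the distance between two parts to be the distance between their averages.

Let $\gamma$ be the largest number such that some $k+1$ parts have pairwise distances at least $\gamma$, with $\gamma=0$ if there are at most $k$ parts. Since there is no $K_{k+1}$, Lemma~\ref{embed}.2 gives $\gamma\ll1$. Take a maximal collection of parts with pairwise distances greater than $\gamma$. It has at most $k$ members, and every part is within $\gamma$ of one of them. Merge the parts accordingly into at most $k$ families. Parts in the same family are within $2\gamma$ of each other, so each family is sparse by (\ref{metric}).

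These families have at least $(1-\varepsilon)km$ members in total. By Lemma~\ref{robust} there are exactly $k$ of them, and each has at least $0.8m$ members. If two of them had averages at distance $\ll1$, then their union would be sparse by (\ref{metric}), contradicting Lemma~\ref{robust}.
\end{proof}

Fix $i$. By Lemma~\ref{embed}.2, there is a $K_{k-1}$ whose common neighbors in $\cC_i$ form a portion of $\cC_i$. This portion is independent. Let $\cI_i$ be obtained from it by discarding the members of size greater than $2\sqrt{\lambda m}$. By (\ref{big}) we still have $|\cI_i|\gtrsim m$. By Lemma~\ref{basic}.4, the coordinates of $p=\mu(\cI_i)$ satisfy
\begin{equation}\label{gap}
\min(p_x,1-p_x)\lesssim m^{-1/2}.
\end{equation}
Let $T_i=\{x:p_x>1/2\}$. Any $\lambda+1$ elements of $T_i$ would lie in two common members of $\cI_i$, so $|T_i|\le\lambda$. Call $i$ a \emph{sunflower index} if $|T_i|=\lambda$, and a \emph{design index} otherwise.

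Let $i$ be a sunflower index. Since $\mu(\cC_i)\approx\mu(\cI_i)$, all but $\ll m$ members of $\cC_i$ contain $T_i$. In particular, at least $0.75m$ of them do. The sets containing $T_i$ are pairwise nonadjacent and pairwise disjoint outside $T_i$. A set $A\not\supset T_i$ can be nonadjacent to one of them only by meeting it outside $T_i$. Hence
\begin{equation}\label{petals}
\text{if $A\not\supset T_i$, then at most $|A|$ sets containing $T_i$ are nonadjacent to $A$.}
\end{equation}

We now partition the whole of $\cA$ into classes $\cA_1,\ldots,\cA_k$. If $A$ contains $T_i$ for some sunflower index $i$, put $A$ in $\cA_i$ for one such $i$. Otherwise put $A$ in $\cA_i$, where $i$ minimizes the number of neighbors of $A$ in $\cC_i$. Let $n_i=|\cA_i|$.

\begin{claim}\label{classes}
For every $i$ we have $|\cA_i\triangle\cC_i|\ll m$, and each $A\in\cA_i$ has $\ll m$ neighbors in $\cA_i$. If $i$ is a sunflower index, then $n_i\le m$. If $i$ is a design index, then $d_A\gtrsim\sqrt m$ for all $A\in\cA_i$.
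\end{claim}

\begin{proof}
First, each $A\in\cA_i$ has $\ll m$ neighbors in $\cC_i$. This is clear if $A$ was placed by the first rule. If it failed for a set placed by the second rule, then $A$ would be adjacent to a portion of every $\cC_j$, and Lemma~\ref{embed}.2 would give a $K_{k+1}$. By Lemma~\ref{embed}.1, all but $\ll m$ members of $\cC_j$ have $\gtrsim m$ neighbors in every other $\cC_i$, and so they lie in $\cA_j$. The first sentence of the claim follows.

Let $i$ be a sunflower index. At most $m-\lambda\le m-1$ sets contain $T_i$. By (\ref{petals}), any other member of $\cA_i$ has size at least $0.7m$. Two such sets would share more than $\lambda$ elements, so $n_i\le m$.

Let $i$ be a design index and let $A\in\cA_i$. As $A$ has $\ll|\cI_i|$ neighbors in $\cI_i$, we have $\langle A,\mu(\cI_i)\rangle\ge\lambda-1/2$. The elements of $T_i$ contribute at most $\lambda-1$ to this inner product, and by (\ref{gap}) every other element contributes $\lesssim m^{-1/2}$. Thus $|A|\gtrsim\sqrt m$, and so $d_A\gtrsim\sqrt m$.
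\end{proof}

Let $R$ be the set of design indices. Since $n>km$, Claim~\ref{classes} gives
\begin{equation}\label{excess}
\sum_{i\in R}(n_i-m)>0.
\end{equation}
For $i\in R$, let $F_i$ be the matrix $F$ of the family $\cA_i$, and put
$$\Phi=\sum_{i\in R}\|F_i\|_2^2.$$
We will show that $\Phi<1$. Lemma~\ref{basic}.3 then gives $n_i\le m$ for all $i\in R$, contradicting (\ref{excess}). So far, Claim~\ref{classes} tells us that
\begin{equation}\label{rows}
F_i(A,B)^2\lesssim\frac1m,\qquad\sum_BF_i(A,B)^2\ll1,\qquad\hbox{and hence}\qquad\Phi\ll m.
\end{equation}

For $i\in R$ and $A\in\cA_i$, define
$$w_i=\sum_{B\in\cA_i}\frac1{d_B},\qquad\nu_i=\sum_{B\in\cA_i}\frac{B}{w_id_B},\qquad u_A=\frac{A-\nu_i}{\sqrt{d_A}},\qquad S_i=\sum_{B\in\cA_i}u_Bu_B^T.$$
By (\ref{big}) and Claim~\ref{classes}, $\sqrt m\lesssim w_i\lesssim\sqrt m$. The numbers $1/(w_id_B)$ form a probability distribution on $\cA_i$ with mean $\nu_i$, and each of them is $\lesssim1/m$. The $m\times m$ matrix $S_i$ would be the identity if the $u_B$ formed an orthonormal basis. We measure the total failure of this by
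$$\Delta=\sum_{i\in R}\|S_i-I\|_2^2.$$

\begin{claim}\label{frames}
We have $\Delta\le\Phi+k$. Moreover, for $i\in R$ the following hold.
\begin{enumerate}
\item $\|S_i\|_{\op}\ll\sqrt m$ and $\|\nu_i\|^2\approx\lambda$.
\item $\langle u_A,u_B\rangle\approx1_{A=B}$ for $A,B\in\cA_i$.
\item For every $m\times m$ matrix $M$,
$$\sum_{A\in\cA_i}(u_A^TMu_A)^2\le2\|M\|_2^2\quad\hbox{and}\quad\sum_{A,B\in\cA_i}(u_A^TMu_B)^2\le\|S_i\|_{\op}^2\|M\|_2^2.$$
\end{enumerate}
\end{claim}

\begin{proof}
Let $N$ and $D$ be the matrices of $\cA_i$. Let $a$ be the unit vector with entries $(w_id_A)^{-1/2}$, and let $Q=I-aa^T$. The matrix $V$ with rows $u_A$ equals $QD^{-1/2}N$. Since $D^{-1/2}NN^TD^{-1/2}=I-F_i+\lambda w_iaa^T$, we get
$$VV^T=Q-QF_iQ,\qquad V^TV=S_i.$$
These two matrices have the same trace and the same norms, and $Q$ is a projection of rank $n_i-1$. Therefore
\begin{align*}
\|S_i-I\|_2^2&=\|VV^T\|_2^2-2\tr(VV^T)+m\\
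&=\|VV^T-Q\|_2^2-(n_i-1)+m\\
&\le\|F_i\|_2^2+1-(n_i-m).
\end{align*}
Summing over $i\in R$ and using (\ref{excess}) gives $\Delta\le\Phi+k$. We also get $\|S_i\|_{\op}\le1+\sqrt\Phi\ll\sqrt m$.

For $A\in\cA_i$, equation (\ref{ip}) and Claim~\ref{classes} give
$$\langle A,\nu_i\rangle=\lambda-\sum_{B\in\cA_i}\frac{e(A,B)}{w_id_B}+\frac1{w_i}\approx\lambda.$$
Averaging over $A$ gives $\|\nu_i\|^2\approx\lambda$, which completes part 1. It follows that $\langle A-\nu_i,B-\nu_i\rangle\approx d_A1_{A=B}-e(A,B)$, and so
$$\langle u_A,u_B\rangle-1_{A=B}+F_i(A,B)\ll m^{-1/2}.$$
With (\ref{rows}), this gives part 2 and also $\sum_B\langle u_A,u_B\rangle^2\approx1$.

The numbers $\langle u_A,u_B\rangle^2$ form the Gram matrix of the matrices $u_Au_A^T$ under the Frobenius inner product. This Gram matrix is nonnegative with row sums at most $2$, so its operator norm is at most $2$. This gives the first inequality in part 3. The left side of the second is $\|VMV^T\|_2^2\le\|V\|_{\op}^4\|M\|_2^2$, and $\|V\|_{\op}^2=\|S_i\|_{\op}$.
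\end{proof}

We next bound $\Phi$ in terms of $\Delta$. This is where the absence of $K_{k+1}$ is used most precisely.

\begin{claim}\label{boot}
$\Phi\ll1+\Delta$.
\end{claim}

\begin{proof}
Let $i,j\in R$ be distinct. Choose a random $B\in\cA_j$ with probability $1/(w_jd_B)$. For $A\in\cA_i$, consider the random variables $Z_A=e(A,B)\in[0,\lambda]$ and $Y=\langle\nu_i,B\rangle$. Then $\langle A-\nu_i,B\rangle=\lambda-Z_A-Y$. Hence, for $A,A'\in\cA_i$,
$$u_A^TS_ju_{A'}=\frac{w_j}{\sqrt{d_Ad_{A'}}}\operatorname{Cov}(Z_A+Y,\,Z_{A'}+Y).$$
The factor in front is $\lesssim1$. By Claim~\ref{frames}.1, $\operatorname{Var}Y=\nu_i^TS_j\nu_i/w_j\ll1$. Consequently,
\begin{equation}\label{cov}
u_A^TS_ju_{A'}\approx\frac{w_j}{\sqrt{d_Ad_{A'}}}\operatorname{Cov}(Z_A,Z_{A'}).
\end{equation}

For $i\in R$, call $A\in\cA_i$ \emph{weak} if $|A|\ge m/3$, or if $u_A^TS_ju_A\le1/2$ for some $j\in R\setminus\{i\}$. In the second case $|u_A^T(S_j-I)u_A|\ge1/3$ by Claim~\ref{frames}.2. So by Claim~\ref{frames}.3 there are at most $3+18k\Delta$ weak sets. By (\ref{rows}), their rows and columns contribute $\ll1+\Delta$ to $\Phi$.

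Now let $i\in R$, and let $A,A'\in\cA_i$ be adjacent and not weak. There is some $j\ne i$ such that $A$ and $A'$ have $\ll m$ common neighbors in $\cC_j$. Otherwise Lemma~\ref{embed}.2 would give a $K_{k-1}$ in their common neighborhood, and hence a $K_{k+1}$.

If $j$ were a sunflower index, then neither $A$ nor $A'$ would contain $T_j$, by the way the classes were defined. By (\ref{petals}) they would have at least $0.75m-2m/3$ common neighbors in $\cC_j$. Thus $j\in R$.

By Claim~\ref{classes}, $A$ and $A'$ have $\ll m$ common neighbors in $\cA_j$, so $\mathbb E[Z_AZ_{A'}]\ll1$. Since $A$ is not weak, (\ref{cov}) gives
$$\frac13\le\frac{w_j}{d_A}\operatorname{Var}Z_A\le\frac{\lambda w_j}{d_A}\,\mathbb EZ_A,$$
and the same holds for $A'$. Using (\ref{cov}) again,
$$-u_A^TS_ju_{A'}\approx\frac{w_j}{\sqrt{d_Ad_{A'}}}\,\mathbb EZ_A\,\mathbb EZ_{A'}\ge\frac{\sqrt{d_Ad_{A'}}}{9\lambda^2w_j}\gtrsim1.$$
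As $\langle u_A,u_{A'}\rangle\approx0$, we conclude that $|u_A^T(S_j-I)u_{A'}|\gtrsim1$.

By parts 1 and 3 of Claim~\ref{frames}, the number of such pairs $A,A'$ is therefore
$$\lesssim\sum_{i\in R}\|S_i\|_{\op}^2\,(1+\Delta)\ll m(1+\Delta).$$
By (\ref{rows}), each of them contributes $\lesssim1/m$ to $\Phi$. Nonadjacent pairs contribute nothing, so the claim follows.
\end{proof}

Claims~\ref{frames} and~\ref{boot} give $\Phi\le m^{-c}(1+k+\Phi)$ for some constant $c>0$. Hence $\Phi<1$, which we have seen contradicts (\ref{excess}). \qed

\bigskip
{\bf Proof of Tightness for Theorem~\ref{main}.}

Place the $n$ points in distinct cells of a grid with $\lceil n/(s-1)\rceil$ rows and $s-1$ columns. Take as blocks the rows, the columns and $\lambda-1$ copies of the whole set. Every point lies in $\lambda+1$ blocks. Two points lie together in $\lambda$ blocks if they share a row or a column, and in $\lambda-1$ blocks otherwise. Any $s$ points include two in the same column. So this is an $(s,\lambda)$-cover with $\lceil n/(s-1)\rceil+s+\lambda-2$ blocks. \qed

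\medskip
Nearly extremal covers need not resemble a grid, and several design indices can really occur. Let $L$ be a planar difference set in $\mathbb Z_v$, where $v=q^2+q+1$. Add one new element to all translates of $L$, and another new element to all translates of $-L$. Two sets of the same kind share exactly two elements. Two sets of different kinds share at most two, because a residue is a sum of two elements of $L$ in at most two ordered ways. This gives a family with $s=3$, $\lambda=2$ and $n=2(m-2)$.

\section{Proof of Theorem~\ref{all}}
Theorem~\ref{all} and Corollary~\ref{balls} both follow from the next lemma. Its proof uses the fact that the cubes of the entries of a positive semidefinite matrix have a nonnegative sum. This is the fact behind the Krein conditions for strongly regular graphs (see~\cite{CvL}).

\begin{lemma}\label{krein}
Let $v_1,\ldots,v_n\in\mathbb R^m$ and $d>0$. Suppose that
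$$\|v_i-v_j\|^2=d_i+d_j+2e_{ij}\qquad\hbox{for all }i\ne j,$$
where $d\le d_i\le2d$ and $e_{ij}\ge0$. If the pairs with $e_{ij}>0$ form a $K_s$-free graph, then $n\le100^{s+1}m^{3/2}$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/100$. The proof of Lemma~\ref{basic}.2 gives a set of $u\ge\varepsilon^{s-2}n$ indices on which the graph has maximum degree at most $\varepsilon u$. Restrict to these indices. It suffices to prove $u\le100^3m^{3/2}$, so we may assume $u\ge2$.

Let $D$ be the diagonal matrix with entries $d_i$, let $E=(e_{ij})$ with zero diagonal, and let $P=I-J/u$. The Gram matrix of the vectors, translated to have sum zero, is $K=P(D-E)P$. It is positive semidefinite of rank at most $m$, and
\begin{equation}\label{trace}
\tr K\ge(1-1/u)\tr D\ge(u-1)d.
\end{equation}

Write $K=Y-E$, where $Y=PDP+(E-PEP)$. Multiplying a matrix by $J/u$ on either side averages its entries and does not increase $\|\cdot\|_3$. Hence $\|PDP\|_3\le4\|D\|_3\le8du^{1/3}$ and $\|E-PEP\|_3\le3\|EJ/u\|_3$. Each row of $E$ has at most $\varepsilon u$ nonzero entries, so H\"older's inequality gives $\|EJ/u\|_3\le\varepsilon^{2/3}\|E\|_3$. As $3\varepsilon^{2/3}<1/6$, we obtain
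\begin{equation}\label{Y}
\|Y\|_3\le8du^{1/3}+\|E\|_3/6.
\end{equation}

Let $K_+$ and $K_-$ be the entrywise positive and negative parts of $K$. By the Schur product theorem $\sum_{i,j}K_{ij}^3\ge0$, so $\|K_-\|_3\le\|K_+\|_3$. Since $E$ is nonnegative, $\|K_+\|_3\le\|Y\|_3$. Thus $\|K\|_3\le2\|Y\|_3$ and $\|E\|_3\le3\|Y\|_3$. Now (\ref{Y}) gives $\|Y\|_3\le16du^{1/3}$, and so $\|K\|_3\le32du^{1/3}$.

Finally, by (\ref{trace}), the bound on the rank and H\"older's inequality,
$$\frac{ud}2\le\tr K\le\sqrt m\,\|K\|_2\le\sqrt m\,u^{1/3}\|K\|_3\le32d\sqrt m\,u^{2/3}.$$
Hence $u\le64^3m^{3/2}$.
\end{proof}

To prove Theorem~\ref{all}, pass to the family $\cA$ of Section 2. Distinct members satisfy $\|A-B\|^2=d_A+d_B+2e(A,B)$. Since $1\le d_A\le m$, we can split $\cA$ into at most $\log_2(2m)$ subfamilies, in each of which the $d_A$ differ by a factor of at most $2$. Apply Lemma~\ref{krein} to each of them.

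To prove Corollary~\ref{balls}, scale the balls to have radius $1$ and apply Lemma~\ref{krein} to their centers with $d_i=2$. Then $e_{ij}>0$ exactly when the two balls do not touch. \qed

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and M. Szegedy, Large sets of nearly orthogonal vectors, \emph{Graphs Combin.} 15 (1999), 1--4.
\bibitem{BNV} K. Bezdek, M. Nasz\'odi and B. Visy, On the $m$th Petty numbers of normed spaces, in \emph{Discrete Geometry}, Marcel Dekker, 2003, 291--304.
\bibitem{Bose} R. C. Bose, A note on Fisher's inequality for balanced incomplete block designs, \emph{Ann. Math. Statist.} 20 (1949), 619--620.
\bibitem{dBE} N. G. de Bruijn and P. Erd\H os, On a combinatorial problem, \emph{Indag. Math.} 10 (1948), 421--423.
\bibitem{Cam} P. J. Cameron, Extending symmetric designs, \emph{J. Combin. Theory Ser. A} 14 (1973), 215--220.
\bibitem{CvL} P. J. Cameron and J. H. van Lint, \emph{Designs, Graphs, Codes and their Links}, Cambridge University Press, 1991.
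\bibitem{CM} S. Chakravarty and D. Mubayi, Combining the theorems of Tur\'an and de Bruijn--Erd\H os, arXiv preprint, 2024.
\bibitem{Cor} K. Corr\'adi, Problem at the Schweitzer competition, \emph{Mat. Lapok} 20 (1969), 159--162.
\bibitem{DSV} S. Das, B. Sudakov and P. Vieira, Almost-Fisher families, \emph{J. Combin. Theory Ser. A} 138 (2016), 175--207.
\bibitem{Fisher} R. A. Fisher, An examination of the different possible solutions of a problem in incomplete blocks, \emph{Ann. Eugenics} 10 (1940), 52--75.
\bibitem{KS} J. Kahn and P. D. Seymour, A fractional version of the Erd\H os--Faber--Lov\'asz conjecture, \emph{Combinatorica} 12 (1992), 155--160.
\bibitem{KKKMO} D. Y. Kang, T. Kelly, D. K\"uhn, A. Methuku and D. Osthus, A proof of the Erd\H os--Faber--Lov\'asz conjecture, \emph{Ann. of Math.} 198 (2023), 537--618.
\bibitem{KMS} A. Kupavskii, N. H. Mustafa and K. J. Swanepoel, Bounding the size of an almost-equidistant set in Euclidean space, \emph{Combin. Probab. Comput.} 28 (2019), 280--286.
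\bibitem{Maj} K. N. Majumdar, On some theorems in combinatorics relating to incomplete block designs, \emph{Ann. Math. Statist.} 24 (1953), 377--389.
\bibitem{Sey} P. D. Seymour, Packing nearly-disjoint sets, \emph{Combinatorica} 2 (1982), 91--97.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{Vu} V. H. Vu, Extremal set systems with weakly restricted intersections, \emph{Combinatorica} 19 (1999), 567--587.
\end{thebibliography}
\end{document}
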